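# Coulomb drag between multichannel one-dimensional conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the low-energy problem of Coulomb drag between two conductors of finite length that carry $n$ and $k$ locked channels and are attached to Fermi-liquid reservoirs. Impurity pinning and instanton tunneling in the $k$ dragged channels, with unequal amplitudes, are summed together to all orders at any ratio of drive voltage to temperature. All currents are averages over the wave function of one Schrödinger equation with a polynomial potential. For $n=k=1$ we recover the known free-fermion currents. For all other $n,k$ the solution applies when instantons in the drive conductor are negligible. The trans-conductance falls from the plateau $(e^2/h)\,nk/(n+k)$ as $T^{2/n}$ without impurities and as $T^{2n}$ with them. For electrons with spin, these laws are $T$ and $T^4$.

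---

Interwire backscattering can lock the charge-density waves of parallel one-dimensional conductors, so that they slide together and the Coulomb drag is almost perfect [1,2]. In wires of finite length, two processes destroy this state at low energies: instantons let one wave slip past another, and impurities pin their common motion. Ponomarenko and Averin [3] treated both exactly for two spinless single-channel wires and found a trans-conductance vanishing as $T^2$. Their solution uses the fact that both perturbations have dimension $1/2$ and can be fermionized. Spin, extra subbands or a third wire remove this property: with $N$ locked channels the dimensions are $1-1/N$ and $1/N$. Other studies address point-like coupling or special interaction strengths [4], or use perturbative, semiclassical or kinetic methods [2,5,6]. To our knowledge, no solution containing both processes is known for $N>2$. In this work we obtain one for every $N$.

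We consider a drive conductor with $n$ channels, biased by a voltage $V$, and an unbiased drag conductor with $k$ channels, $N=n+k$. For $N>2$ we assume that instantons occur only in the drag conductor. Instanton and impurity operators then have an exchange phase that depends only on which operator acts earlier. This property leads to a functional relation for the stationary currents, which we solve in terms of a Schrödinger equation. The result is Eq. (19).

Limits with only one kind of perturbation reduce to known integrable models. A single cosine was solved in [7], and equivalent channels with one common amplitude in [8] at $T=0$ and in [9] at $T>0$. Differential equations for multiparameter versions of the latter model appear in [10]. We adapt the commutator expansion and auxiliary oscillator of Bazhanov, Lukyanov and Zamolodchikov [11], and the idea of identifying a Schrödinger problem through its Wronskian relation [12]. The new step is the simultaneous treatment of two non-commuting perturbations with different dimensions.

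We set $e=\hbar=1$ and $\sigma_0=1/2\pi$. Channels $j=1,\dots,k$ belong to the drag conductor and the rest to the drive. Let $\phi_j$ be the phase of the $2k_F$ density wave, so that the current is $I_j=\langle\partial_t\phi_j\rangle/2\pi$. With equal densities and interactions confined to $0<x<L$ [13], the Lagrangian is

$$
\mathcal L=\sum_j\int\frac{dx}{8\pi}\Big[\frac{(\partial_t\phi_j)^2}{v_j}-v_j(\partial_x\phi_j)^2\Big]+\mathcal L_{f}-\int_0^L\!dx\Big[\sum_{i<j}u_{ij}\cos(\phi_i-\phi_j)+\sum_j\big(u_j(x)e^{i\phi_j}+\text{c.c.}\big)\Big]. \tag{1}
$$

Here $\mathcal L_f$ describes forward scattering and $u_j(x)$ describes weak impurities in all channels. We assume that the $u_{ij}$ pin all relative phases at a minimum that is unique modulo $2\pi$, with gaps much larger than $T_L\sim v/L$. We work at $T,V\ll T_L$.

*Duality Transformation.* We follow [3,14]. At these energies the reservoirs give each phase the action $(T/4\pi)\sum_\Omega|\Omega||\phi_j(\Omega)|^2$. Up to constants, the pinned configurations are $\phi_j=\Phi+2\pi m_j$ with integer $m_j$. An instanton changes one $m_j$ by $\pm1$. Its amplitude is proportional to $e^{-LM/v}$, where $M$ is the energy of the corresponding kink.

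We keep $m_j=0$ in the drive. For $N=2$ this is no restriction, since a common shift of all $m_j$ only redefines $\Phi$. For $N>2$ it is accurate when the drive kinks have the larger $M/v$, because their relative amplitude is then exponentially small in $L$.

With $m=\sum_jm_j$ and the mean phase $\bar\phi$,

$$
\phi_j=\bar\phi+2\pi(m_j-m/N),\qquad e^{i\Phi}=e^{i\bar\phi}e^{-2\pi im/N}.
$$

The action separates into a Gaussian part for $\bar\phi$ and a logarithmic interaction between instantons with the matrix $\delta_{ij}-1/N$. All impurities combine into one term proportional to $\cos\Phi$. The bias makes $\bar\phi$ drift at the rate

$$
\omega=nV/N
$$

and adds the energy $\omega m$. The perturbation is therefore

$$
H'=\sum_{\mu=0}^k\lambda_\mu(W_\mu^++W_\mu^-),\qquad W_\mu^\sigma(t)=U_\mu^\sigma\,e^{i\sigma\omega t}\,e^{i\sigma\vartheta_\mu(t)},\qquad \sigma=\pm1 . \tag{2}
$$

Here $W_0^+=e^{i\Phi}$, with $U_0=e^{-2\pi im/N}$, while $U_j$ raises $m_j$. Thus $U_jU_0=e^{2\pi i/N}U_0U_j$, and the $U_j$ commute with each other. Phases of the amplitudes have been absorbed into the free fields $\vartheta_\mu$.

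Until the currents are evaluated we use units $2\pi T=1$. Averages vanish unless the charges $\sigma$ of each species $\mu$ add up to zero, and then

$$
\Big\langle\prod_re^{i\sigma_r\vartheta_{\mu_r}(t_r)}\Big\rangle=\prod_{r<s}\Big[2i\sinh\frac{t_r-t_s-i0}{2}\Big]^{2\sigma_r\sigma_sC_{\mu_r\mu_s}}, \tag{3}
$$

with $C_{ij}=\delta_{ij}-1/N$, $C_{00}=1/N$ and $C_{0j}=0$. The dimensions are $g_0=1/N$ and $g_j=1-1/N$.

Define the rates $R_\mu=-2\lambda_\mu\,\mathrm{Im}\langle W_\mu^+\rangle$. The equations of motion give $\langle\dot m_j\rangle=-R_j$ and $\langle\dot{\bar\phi}\rangle=\omega-2\pi R_0/N$. Hence

$$
I_j=\frac{\omega}{2\pi}-R_j+\frac1N\Big(\sum_{i=1}^kR_i-R_0\Big), \tag{4}
$$

with $R_j=0$ in the drive channels.

*Exchange Algebra.* Put $q_\mu=e^{2\pi ig_\mu}$. Equation (3) and the algebra of the $U_\mu$ give, for every pair of species,

$$
W_\mu^\sigma(t)\,W_\nu^{\sigma'}(t')=q_\nu^{\sigma\sigma'}\,W_\nu^{\sigma'}(t')\,W_\mu^\sigma(t),\qquad t>t'. \tag{5}
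$$

The phase does not depend on $\mu$. A product $X$ of later operators with total charge $h$ therefore obeys $[X,W_\nu^\sigma]=(1-q_\nu^{-\sigma h})XW_\nu^\sigma$, whatever species it contains.

Let $p=-i\omega$, $\kappa_\mu=\lambda_\mu^2$ and $F_\mu(p;\kappa)=-2\pi\lambda_\mu\langle W_\mu^+\rangle$, so that $R_\mu=\mathrm{Im}F_\mu/\pi$. The expansion of the stationary state in nested commutators reads

$$
F_\mu=-2\pi\lambda_\mu\sum_{\{\mu_r,\sigma_r\}}\ \prod_{r\ge2}\Big[-i\lambda_{\mu_r}\big(1-q_{\mu_r}^{-\sigma_rh_{r-1}}\big)\Big]\int\limits_{0=t_1>t_2>\cdots}\!\!\Big\langle\prod_rW_{\mu_r}^{\sigma_r}(t_r)\Big\rangle, \tag{6}
$$

where $(\mu_1,\sigma_1)=(\mu,+)$ and $h_r=\sigma_1+\dots+\sigma_r$. A sequence contributes only if $h_r\ge1$ until its last step.

In terms of the gaps $s_r=t_r-t_{r+1}$, the bias enters as $\exp(-p\sum h_rs_r)$. The correlator decays in a long gap as $e^{-E_rs_r}$. Here $E_r$ is the dimension of the product of the first $r$ operators, which for species charges $e_\mu$ equals

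$$
E=\sum_{j=1}^ke_j^2-\frac1N\Big(\sum_{j=1}^ke_j\Big)^2+\frac{e_0^2}{N}. \tag{7}
$$

For $N\ge k+1$, we have $E\ge1/N$ if $e_0\ne0$ and $E\ge1-1/N$ if some $e_j\neq0$. All integrals thus converge at long times.

At short times, a cluster of two or more operators of size $\rho$ contributes $\int d\rho\,\rho^{E+\sum(1-g)-2}$. By the same bounds, this converges unless the cluster is neutral in every species. Divergences of neutral clusters only add a constant to the Hamiltonian, so the currents are cutoff independent and continuous in $N$.

We may therefore take the parameter $N$ in Eqs. (2) and (3) irrational and slightly above its physical value, and pass to the limit at the end. No neutral cluster then has $\sum(1-g)=1$, and there are no logarithms. Dropping powers of the cutoff amounts to adding $\eta$ to every exponent in Eq. (3) and continuing from large $\mathrm{Re}\,\eta$ to $\eta=0$, where each ordered integral is regular. This prescription justifies the reorderings and contour shifts below.

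To a monomial $\prod\kappa_\mu^{r_\mu}$ assign the weight $Y=\sum r_\mu(1-g_\mu)$. Its coefficient in Eq. (6) is a Laplace transform in $\rho=\sum h_rs_r$. The transformed function is $\rho^{2Y-2}$ times a smooth, exponentially decaying function. Consequently,

$$
\text{each coefficient is analytic and }O(|p|^{1-2Y})\text{ for }\mathrm{Re}\,p\ge0. \tag{8}
$$

*Functional Relation.* Introduce an auxiliary ladder of states $|l\rangle$, $l\in\mathbb Z$, with energies $\omega l$, $\omega>0$. Let $S|l\rangle=|l+1\rangle$ and $\hat l|l\rangle=l|l\rangle$, and define

$$
\hat W_\mu^\sigma=S^\sigma W_\mu^\sigma,\qquad\tilde W_\mu^\sigma=S^\sigma q_\mu^{\sigma\hat l}\,W_\mu^\sigma,
$$

$$
K=\sum_\mu\big(\alpha_\mu\hat W_\mu^++\beta_\mu\tilde W_\mu^++\gamma_\mu\hat W_\mu^-+\delta_\mu\tilde W_\mu^-\big). \tag{9}
$$

The factor $e^{i\sigma\omega t}$, which is common to all species, is now the free evolution of $S^\sigma$. Hence $K$ is a static perturbation. Equation (5) gives three rules:

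- (a) Two operators $\hat W$ exchange as in Eq. (5).
- (b) A later $\hat W$ commutes with an earlier $\tilde W$.
- (c) Two operators $\tilde W$ exchange as in Eq. (5) with $q_\nu$ replaced by $q_\mu$, the phase of the later one.

Suppose first that $\gamma_\mu+\delta_\mu=0$ for all $\mu$. Then $K$ preserves the subspace $l\ge0$, and we can define

$$
Z_+=\sum_{l\ge0}z^l\langle l|\langle\mathcal U(0)\rangle|l\rangle,\qquad\mathcal U(t)=T_\tau\,e^{-\int_0^{2\pi}K(t-i\tau)d\tau},\qquad z=e^{-2\pi\omega}=e^{-2\pi ip}.
$$

The derivative $\partial\ln Z_+/\partial\alpha_\mu$ is $-2\pi$ times the Gibbs average of $\hat W_\mu^+(0)$. The Gibbs weight commutes with the evolution, whether or not $K$ is Hermitian. We may thus replace $\mathcal U(0)$ by $\mathcal U(t_0)$, and $\hat W_\mu^+(0)$ by its series of nested commutators with $K$ between the times $0$ and $t_0$.

Let $t_0\to-\infty$. By rule (b) all $\tilde W$ drop out of this series, and by rule (a) its weights are those of Eq. (6). Long gaps inside a term are exponentially suppressed, because all intermediate $h_r\geq 1$. Each term is therefore far from $t_0$, and survives only if it is neutral in every species. Its ladder part is then a number, and its average factorizes from that of $\mathcal U(t_0)$. Hence

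$$
\alpha_\mu\,\partial\ln Z_+/\partial\alpha_\mu=F_\mu(p;\alpha\gamma), \tag{10}
$$

where products such as $\alpha\gamma$ are taken species by species. In particular, there is a series $Q(p;\kappa)=1+O(\kappa)$ with

$$
F_\mu=\kappa_\mu\,\partial\ln Q/\partial\kappa_\mu .
$$

For the derivative with respect to $\beta_\mu$ we send $t_0\to+\infty$ instead. Now rule (b) removes all $\hat W$. Rule (c) gives the weights of Eq. (6) again, with the order of times and operators reversed. The reversal leaves the bosonic factor (3) unchanged and replaces $p$ by $-p$.

It remains to compare the algebraic factors. The operator $\tilde W_\mu^+$ carries $\tilde U_\mu=U_\mu Sq_\mu^{\hat l}$, and $\tilde W_\mu^-$ carries $q_\mu^{-1}\tilde U_\mu^{-1}$. Since $\tilde U_j\tilde U_0=e^{-2\pi i/N}\tilde U_0\tilde U_j$, a neutral product of the $\tilde U$ equals the reversed product of the $U$. Therefore $\beta_\mu\partial\ln Z_+/\partial\beta_\mu=F_\mu(-p;\beta\delta/q)$. Integrating from $\alpha=\beta=0$, we find

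$$
Z_+=\frac{Q(p;\alpha\gamma)\,Q(-p;\beta\delta/q)}{1-z}. \tag{11}
$$

Suppose instead that $\alpha_\mu+\beta_\mu=0$. Then $K$ and $S^{-1}$ preserve the subspace $l\le0$. Let $Z_-$ be the trace on the quotient space, that is, the sum over paths confined to $l\ge1$. We repeat the argument with derivatives with respect to $\gamma_\mu$ and $\delta_\mu$. All charges change sign, which in Eq. (6) only reverses $p$, so

$$
Z_-=\frac{z\,Q(-p;\alpha\gamma)\,Q(p;\beta\delta/q)}{1-z}. \tag{12}
$$

When both conditions hold, $\beta\delta=\alpha\gamma\equiv\kappa$ and $K$ annihilates $|0\rangle$. Then $Z_+=1+Z_-$, or

$$
e^{i\pi p}Q(p;\kappa)\,Q(-p;\kappa/q)-e^{-i\pi p}Q(-p;\kappa)\,Q(p;\kappa/q)=2i\sin\pi p. \tag{13}
$$

For one species this is the quantum Wronskian of Ref. [11]. Here the instanton and impurity couplings are rotated by opposite phases.

*Schrödinger Equation.* Define

$$
P(y)=y^{N-k}\prod_{j=1}^k(y+a_j)+by,\qquad a_j=\Big[\frac{2\pi\lambda_j}{\Gamma(1-1/N)}\Big]^2,\qquad b=\Big[\frac{2\pi\lambda_0}{\Gamma(1/N)}\Big]^2, \tag{14}
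$$

and consider the equation

$$
-\chi''(w)+\big[P(e^{w/N})+p^2/4\big]\chi(w)=0. \tag{15}
$$

Apart from $e^w$, the terms of $P$ have the form $c\,e^{(1-Y)w}$, where $c$ is $b$ or a product of distinct $a_j$, and $Y$ is its weight.

Take the solution decaying at $w\to+\infty$. We normalize it by $\chi\simeq e^{-w/4-\Sigma(w)}$, where $\Sigma=2e^{w/2}+\dots$ collects the growing terms of the termwise integral of $\sqrt P$. This solution is entire in the couplings, and its asymptotic form holds for $|\mathrm{Im}\,w|<3\pi$ [15]. For imaginary $p$, define $\hat Q$ by

$$
\chi\to\pi^{-1/2}\,\Gamma(p)\,\hat Q(p;\kappa)\,e^{-pw/2}+(p\to-p),\qquad w\to-\infty. \tag{16}
$$

At $\kappa=0$ we have $\chi=2\pi^{-1/2}K_p(2e^{w/2})$ and $\hat Q=1$. We now show that $Q=\hat Q$.

First, $\hat Q$ obeys Eq. (13). The potential is invariant under $w\to w+2\pi i$, $\kappa\to\kappa/q$. Thus $\chi_1=\chi(w+2\pi i;\kappa/q)\simeq-ie^{-w/4+\Sigma}$ is a second solution. The Wronskian $\chi\chi_1'-\chi'\chi_1$ equals $-2i$ at $+\infty$. Evaluating it at $-\infty$ with $p\Gamma(p)\Gamma(-p)=-\pi/\sin\pi p$ gives Eq. (13).

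Second, $\ln\hat Q$ has property (8). Let $f_p=e^{pw/2}(1+\dots)$ be the solution given by a series of exponentials at $-\infty$. Then

$$
\hat Q=\sqrt\pi\,(\chi f_p'-\chi'f_p)/\Gamma(1+p).
$$

Poles of $f_p$ occur only when $-p$ is a sum of exponents of $P$, so $\hat Q$ is analytic for $\mathrm{Re}\,p\ge0$.

To bound the growth, shift $w$ by $2\ln p$. This gives an equation with the large parameter $p$ and the couplings $\kappa_\mu p^{-2(1-g_\mu)}$. When these couplings are small and $|\arg p|\le\pi/2$, the WKB form of $f_p$ can be followed to $+\infty$ between the turning points at $\mathrm{Im}\,w\approx\pm\pi$, along a path on which the real part of its exponent does not decrease. Hence $\ln\hat Q=O(|p|)$ uniformly. Cauchy's estimate in the rescaled couplings gives the bound in (8).

Now suppose that $\ln Q$ and $\ln\hat Q$ differ. Let $\Delta(p)$ be the difference of their coefficients at a monomial of lowest degree where this happens. Equation (13) gives

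$$
\Delta(p)\sin\pi(Y-p)=\Delta(-p)\sin\pi(Y+p).
$$

The function $\Delta(p)\Gamma(Y+p)/\Gamma(1-Y+p)$ is therefore even on the imaginary axis. By (8) it is analytic and bounded in the right half-plane, so by Liouville's theorem it is constant:

$$
\Delta(p)=\text{const}\times\Gamma(1-Y+p)/\Gamma(Y+p).
$$

Since $Y\neq1/2$ for irrational $N$, a nonzero $\Delta$ has a pole at $p=Y-1$. For $Y\ge1$ this contradicts (8). For $Y<1$ we compare the residues at that point. The monomials to be considered are $\kappa_0$ and the products of $d<N$ instanton couplings, for which $Y=d/N$.

In $\ln\hat Q$, such a pole can come only from the first-order effect of a term $c\,e^{gw}$ of $P$ with $g=1-Y$, since any sum of several exponents is larger. This term adds $c\,e^{(p/2+g)w}/[g(g+p)]$ to $f_p$, so the residue of $f_p$ at $p=-g$ is $cf_g/g$. The residue of $\ln\hat Q$ is then

$$
c\,\Gamma(1-Y)/\Gamma(Y). \tag{17}
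$$

For monomials absent from $P$ it is zero.

In $\ln Q$, the first order of Eq. (6) is $4\pi\kappa\sin(\pi g)\,\Gamma(1-2g)\Gamma(g+p)/\Gamma(1-g+p)$. For $\kappa_0$, its residue agrees with Eq. (17) at $c=b$.

For instantons, Eq. (7) gives $E/h\ge1-h/N\ge1-d/N$. Equality requires $h=d$ with all $d$ species distinct. Monomials with a repeated $\kappa_j$ thus have no pole at $p=Y-1$, as required.

For distinct species, the pole comes from the $(d!)^2$ sequences with $d$ plus operators followed by $d$ minus operators. For each of them, the weights in Eq. (6), including the prefactor, and the phases in Eq. (3) multiply to $4\pi\sin(\pi Y)\prod_{h=1}^{d-1}[2\sin(\pi h/N)]^2$. When the middle gap is long, the two groups decouple, and the integral over this gap gives $1/[d(p+1-Y)]$. Finally, $\sum_\mu F_\mu$ is $d$ times the corresponding term of $\ln Q$. The residue is therefore

$$
4\pi\sin(\pi Y)\Big[\mathcal I\prod_{h=1}^{d-1}2\sin\frac{\pi h}N\Big]^2\prod_j\kappa_j,\qquad\mathcal I=\int\limits_{t_2,\dots,t_d<t_1=0}\ \prod_{r<s}\Big|2\sinh\frac{t_r-t_s}2\Big|^{-2/N}. \tag{18}
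$$

With $x_r=e^{t_r}$, $\mathcal I$ is a Selberg integral [16],

$$
\int_{[0,1]^D}\prod_rx_r^{A-1}(1-x_r)^{B-1}\prod_{r<s}|x_r-x_s|^{2C}=\prod_{r=0}^{D-1}\frac{\Gamma(A+rC)\,\Gamma(B+rC)\,\Gamma(1+(r+1)C)}{\Gamma(A+B+(D+r-1)C)\,\Gamma(1+C)},
$$

with $D=d-1$, $A=D/N$, $B=1-2/N$ and $C=-1/N$. It converges for $d<N$ and gives

$$
\mathcal I=\frac{\Gamma(1-d/N)}{\Gamma(1-1/N)^d}\prod_{h=1}^{d-1}\frac{\pi}{\sin(\pi h/N)}.
$$

Equation (18) then equals Eq. (17) with $c=\prod_j a_j$. All residues agree, and $Q=\hat Q$ to all orders.

Since $\hat Q$ is entire in $\kappa$, the series (6) converges at weak coupling. For real couplings $\chi$ is real, so $\hat Q$ cannot vanish at real $\omega\neq0$. The currents therefore continue without singularity to arbitrarily strong coupling. As is usual for impurity problems, we identify the strong-coupling state with this continuation.

*Currents.* At $w\to-\infty$, write $\chi\to\mathcal A\cos(\omega w/2+\theta)$, where $\theta=\arg Q+\text{const}$. Varying Eq. (15) gives $\int\delta P\,\chi^2dw=\mathcal A^2\omega\,\delta\theta/2$. Multiplying it by $\chi'$ gives $\int(\partial_wP)\chi^2dw=\mathcal A^2\omega^2/4$. Hence

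$$
R_\mu=\frac{\kappa_\mu}{\pi}\frac{\partial\theta}{\partial\kappa_\mu}=\frac{N\omega}{2\pi}\,\frac{\langle\kappa_\mu\,\partial P/\partial\kappa_\mu\rangle_\chi}{\langle yP'(y)\rangle_\chi},\qquad\langle f\rangle_\chi\equiv\int_0^\infty f\,\chi^2\,\frac{dy}y .
$$

The normalization of $\chi$ has dropped out, and we return to integer $N$. We set $a_j=0$ in the drive channels, substitute the rates into Eq. (4), and use Euler's identity for the homogeneous polynomial $\prod_i(y+a_i)$. With the temperature restored, this gives our main result:

$$
\boxed{\begin{gathered}
I_j=\sigma_0\,nV\;\frac{\big\langle y\prod_{i\ne j}(y+a_i)\big\rangle_\chi}{\langle yP'(y)\rangle_\chi},\qquad P(y)=\prod_{i=1}^N(y+a_i)+by,\\[4pt]
\Big[-\Big(\frac{2\pi T}N\Big)^2(y\partial_y)^2+P(y)\Big]\chi=\Big(\frac{nV}{2N}\Big)^2\chi,\qquad\chi(\infty)=0 .
\end{gathered}} \tag{19}
$$

It holds for every channel of both conductors. The numerators are positive, are largest in the drive channels, and add up to $\langle yP'-by\rangle_\chi$. The drag current $I_D=\sum_{j\le k}I_j$ therefore obeys $0<I_D/V\le\sigma_0nk/N$, with equality on the plateau $a_j=b=0$.

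At $T\to0$ the weight $\chi^2$ becomes classical, and

$$
I_j=\frac N{2\pi}\int_0^{y_0}\frac{dy\,\prod_{i\ne j}(y+a_i)}{\sqrt{(nV/2N)^2-P(y)}}, \tag{20}
$$

where $y_0$ is the turning point.

Three checks are available.

1. For $n=k=1$, put $a_1=2\Gamma_-$, $b=2\Gamma_+$ and $\Gamma_*=\Gamma_++\Gamma_-$. Then $\chi$ is expressed through a Whittaker function, and
$$
I_D=\frac V{4\pi}-\frac{\Gamma_*}\pi\,\mathrm{Im}\,\psi\Big(\frac12+\frac{\Gamma_*}{\pi T}+\frac{iV}{4\pi T}\Big),
$$
where $\psi$ is the digamma function. This is the drag current of Ref. [3].

2. For $b=0$ and equal $a_j$, the substitution $x\propto y^N$ turns Eq. (20) into the Bethe-ansatz integral of Ref. [8].

3. The first mixed term can be computed directly for any $N$. In Eq. (6), the sequences $(j^+0^+j^-0^-)$ and $(j^+0^+0^-j^-)$ enter $\langle W_j^+\rangle$ with the same weight $8\sin^2(\pi/N)\sin(2\pi/N)$. At $T=0$ their integrals add up to $\pi/[p\sin(2\pi/N)]$. They contribute $-16\pi\sin^2(\pi/N)\kappa_0\kappa_j/\omega=-a_jb/\pi\omega$ to $R_j$, which agrees with the expansion of the exact rate.

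We turn to the linear trans-conductance $G_T=I_D/V$. When one power of $y$ dominates $P$, we have $\chi=K_0(2\sqrt X)$ with $X$ proportional to that power. The moments are $\langle X^s\rangle_\chi/\langle X\rangle_\chi=\Gamma(s)^4/\Gamma(2s)\equiv\mathcal M(s)$. At high temperatures, to first order in each coupling,

$$
G_T=\sigma_0\frac nN\Big[k-\frac nN\frac{\mathcal M(1-1/N)\sum_ja_j}{(2\pi T)^{2/N}}-\frac kN\frac{\mathcal M(1/N)\,b}{(2\pi T)^{2-2/N}}\Big]. \tag{21}
$$

For $N>2$ the two mechanisms have different exponents and no longer combine into one rate.

At low temperatures $P\simeq P_*y^\zeta$. Let $a_1,\dots,a_k$ be nonzero. Then $\zeta=1$ with impurities and $\zeta=n$ without them, and

$$
G_T=\sigma_0\,\frac{n\,a_1\cdots a_k}{\zeta P_*}\Big(\sum_{j=1}^k\frac1{a_j}\Big)\,\mathcal M\Big(\frac{n+1}\zeta\Big)\Big[\frac{(2\pi\zeta T/N)^2}{P_*}\Big]^{(n+1-\zeta)/\zeta}. \tag{22}
$$

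Thus $G_T\propto T^{2n}$ with impurities and $G_T\propto T^{2/n}$ without them. The Fermi-liquid law $T^2$ belongs to a single-channel drive. For $n>1$, the drive channels remain locked to each other after the drag conductor has decoupled.

For two single-mode wires with spin, $n=k=2$ and $a_1=a_2=a$. The plateau is $G_T=\sigma_0$, and Eq. (22) gives

$$
G_T=\sigma_0\frac{\pi^3T}{16a^2}\quad(b=0),\qquad G_T=\sigma_0\frac{a\,(\pi T)^4}{30\,b^3}\quad(b>0). \tag{23}
$$

Instantons reduce the drag near the plateau, but they enhance it once the waves are pinned. This does not happen for two spinless wires. Without impurities, the full zero-temperature characteristic is

$$
I_D=\sigma_0V\Big[1-\int_0^{\pi/2}\frac{\sin\varphi\,d\varphi}{\sqrt{1+(V/a^2)\sin\varphi}}\Big]. \tag{24}
$$

For $b=0$ and any $n,k$, a voltage common to all channels only adds a ballistic current. Equation (19) then determines the response to arbitrary voltages on the two conductors. In particular, the trans-resistance is $R_T=G_T/[\sigma_0(nk\sigma_0-NG_T)]$.

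The solution also covers a second locked state, in which only the difference of the total phases of the two conductors is pinned, at $2\pi m$. An example is the $4k_F$ locking of two identical wires with gapless spin modes. In a drag channel $\phi_j=\phi_j^\perp-2\pi m/N$, where the free fields $\phi_j^\perp$ have the matrix $\delta_{ij}-1/N$ and drift at the rate $\omega$. Let $W_j^+=e^{i\phi_j}$ describe impurities in the drag conductor, and let $W_0^+$ lower $m$. Equations (2) and (3) hold unchanged, and so does Eq. (4) for $j\le k$. For an impurity-free drive, Eq. (19) therefore gives the drag currents, with $a_j$ now measuring disorder and $b$ instanton tunneling.

These results require $T$, $V$ and the crossover energies $a_j^{N/2}$ and $b^{N/(2N-2)}$ to lie well below $T_L$. By Onsager's relation, the linear $G_T$ of the fully locked state is covered whenever either conductor has negligible instantons. Equations (22) and (23) hold down to the temperature at which those instantons begin to matter. Two cases with $N>2$ remain unsolved: comparable instanton amplitudes in both conductors, and a bias on the drag conductor when both $a_j$ and $b$ are nonzero.

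In conclusion, the competition between instanton tunneling and impurity pinning in Coulomb drag is exactly solvable beyond the free-fermion case of two channels. One Schrödinger equation gives the drive and drag currents for any numbers of channels. For wires with spin it predicts a trans-conductance linear in $T$, which impurities convert into a $T^4$ law.
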